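\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ch}{\mathrm{ch}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof that planar graphs without cycles of length $4$ or $5$ are $(11:3)$-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$(a:b)$-choosable} if, whenever each vertex has a list of $a$ colors, one can pick $b$ colors from each list so that no color is picked at both ends of an edge. Dvo\v{r}\'ak and Hu proved that planar graphs without cycles of length $4$ or $5$ are $(11:3)$-choosable. We give a short proof of their theorem.
\end{abstract}

\section{Introduction}

Let $L$ assign a set of colors, called a \emph{list}, to each vertex of a finite simple graph $G$. An \emph{$(L:b)$-coloring} of $G$ gives each vertex $v$ a $b$-element subset of $L(v)$ so that adjacent vertices get disjoint sets. The graph is \emph{$(a:b)$-colorable} if it has such a coloring when every list is $\{1,\ldots,a\}$, and \emph{$(a:b)$-choosable} if it has one whenever every list has size $a$. The \emph{fractional chromatic number} $\chi_f(G)$ is the infimum of the ratios $a/b$ for which $G$ is $(a:b)$-colorable.

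Steinberg conjectured that three colors suffice for planar graphs with no cycles of length $4$ or $5$. After Cohen-Addad et al.~\cite{CHKLS} found a counterexample, Dvo\v{r}\'ak and Hu~\cite{DH} proved the following relaxation.

\begin{theorem}[Dvo\v{r}\'ak and Hu]\label{main}
If a planar graph has no cycle of length $4$ or $5$, then it is $(11:3)$-choosable.
\end{theorem}

Taking all lists equal, and then considering the most frequently used color, gives the other results of~\cite{DH}.

\begin{corollary}
A planar graph $G$ with no cycle of length $4$ or $5$ is $(11:3)$-colorable. Hence $\chi_f(G)\le\frac{11}{3}$, and $G$ has an independent set with at least $\frac{3}{11}|V(G)|$ vertices.
\end{corollary}

The ratio has since been lowered. Wang showed that these graphs are $(7:2)$-colorable (see~\cite{XZ}). Xu and Zhu~\cite{XZ} showed that they are $(7m:2m)$-choosable for every $m$, using correspondence coloring, precolored cycles of length up to seven, and vertex identifications. These results concern sets of even size, so Theorem~\ref{main} is not a special case of them. The only earlier proof of it that we know is the original one.

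We give a much shorter proof. From~\cite{DH} we take the precolored clique, the idea of recoloring a part of the graph already colored by induction, and, up to normalization, the initial charges. Our four reducible configurations are all special cases of configurations in~\cite{DH}, and we prove them anew. There are two simplifications.

First, all the paths we need are handled by a single lemma on $6$-cycles. Second, and more importantly, the discharging is different. The rules of~\cite{DH} depend on seven special types of vertex--face incidence, and are verified through a long analysis of $6$-faces. Here a face draws on vertices of large degree only while its charge is negative. A double count and a parity argument show that only three kinds of faces need to draw twice. It then remains to check that vertices of degree five can afford this.

Apart from Euler's formula and basic facts about plane graphs, the only result we quote is that even cycles are $(2:1)$-choosable~\cite{ERT}.

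\section{Colorability of small graphs}

From now on, a \emph{coloring} is an $(L:3)$-coloring for the list assignment $L$ under discussion. We begin with a pigeonhole observation, which is implicit in~\cite{DH} and appears in a more general form in~\cite{HX}.

\begin{lemma}\label{pigeon}
Let $A$, $B$, $B'$ be finite sets such that $B,B'\ne\emptyset$ and $|B|+|B'|>|A|$. Then there are $\beta\in B$ and $\beta'\in B'$ with $|\{\beta,\beta'\}\cap A|\le1$.
\end{lemma}
\begin{proof}
If $B$ or $B'$ has an element outside $A$, use it. Otherwise $B$ and $B'$ intersect, and we take $\beta=\beta'$.
\end{proof}

In the rest of this section, lists are assumed to have size at least $5$ or at least $8$, and usually a subgraph is assumed to have a coloring. By discarding colors that this coloring does not use, we may assume in the proofs that the sizes are exactly $5$ and $8$. Two remarks will be used throughout. If $|L(x)|=|L(y)|=5$ and the edge $xy$ has a coloring, then $L(x)\ne L(y)$, so each of the two lists contains a color missing from the other. If $|L(y)|=5$, then a $3$-set with a color outside $L(y)$ leaves at least three colors of $L(y)$ available.

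The next lemma is from~\cite{DH}. Our proof is a shortened form of the one given there.

\begin{lemma}\label{hexagon}
Let $C=v_1\ldots v_6$ be a $6$-cycle with lists of size at least $5$, and let $S$ consist of two vertices of $C$ with lists of size at least $8$. If $C-S$ has a coloring, then so does $C$.
\end{lemma}
\begin{proof}
Call a pair of colors $(\beta,\beta')$ \emph{good} for $v\in S$ if $|\{\beta,\beta'\}\cap L(v)|\le1$. If the two neighbors of $v$ receive sets containing $\beta$ and $\beta'$, respectively, then they use at most five colors of $L(v)$, and $v$ can be colored afterwards. By Lemma~\ref{pigeon}, a good pair can be chosen from any two nonempty sets whose sizes sum to at least $9$. Up to symmetry, there are three cases.

\smallskip
\textbf{Case $S=\{v_3,v_6\}$.} We first find colors $\beta_i\in L(v_i)$ for $i\in\{1,2,4,5\}$ such that $\beta_1\ne\beta_2$, $\beta_4\ne\beta_5$, the pair $(\beta_1,\beta_5)$ is good for $v_6$, and $(\beta_2,\beta_4)$ is good for $v_3$. Suppose that the list of some vertex of $C-S$ is not contained in the list of its neighbor in $S$; by symmetry, there is $\beta_1\in L(v_1)\setminus L(v_6)$. Choose $(\beta_2,\beta_4)$ good for $v_3$ from $L(v_2)\setminus\{\beta_1\}$ and $L(v_4)$, and take any $\beta_5\in L(v_5)\setminus\{\beta_4\}$. If there is no such vertex, then $L(v_1)\cap L(v_5)$ and $L(v_2)\cap L(v_4)$ each have at least two colors, and we take $\beta_1=\beta_5\ne\beta_2=\beta_4$.

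Give $v_1$ a $3$-subset of $L(v_1)\setminus\{\beta_2\}$ containing $\beta_1$ and a color outside $L(v_2)$. Then $v_2$ can get a set containing $\beta_2$. Treat $v_4v_5$ in the same way, and color $S$ last.

\smallskip
\textbf{Case $S=\{v_4,v_6\}$.} Pick $\gamma_1\in L(v_2)\setminus L(v_1)$ and $\gamma_3\in L(v_2)\setminus L(v_3)$. Choose $(\beta_1,\beta_5)$ good for $v_6$ from $L(v_1)\setminus\{\gamma_3\}$ and $L(v_5)$, and $(\beta_3,\beta_5')$ good for $v_4$ from $L(v_3)\setminus\{\gamma_1\}$ and $L(v_5)$. Give $v_2$ a $3$-subset of $L(v_2)\setminus\{\beta_1,\beta_3\}$ containing $\gamma_1$ and $\gamma_3$. Then $v_1$ and $v_3$ can get sets containing $\beta_1$ and $\beta_3$, respectively. Give $v_5$ a set containing $\beta_5$ and $\beta_5'$, and color $S$ last.

\smallskip
\textbf{Case $S=\{v_5,v_6\}$.} Let $\varphi$ be a coloring of the path $P=v_1v_2v_3v_4$. Since $2+2>3$, Lemma~\ref{pigeon} gives colors $\sigma_i\in L(v_i)\setminus\varphi(v_i)$ for $1\le i\le4$ such that
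\[
|\{\sigma_1,\sigma_3\}\cap\varphi(v_2)|\le1\quad\text{and}\quad|\{\sigma_2,\sigma_4\}\cap\varphi(v_3)|\le1.
\]
For $1\le i\le4$, put $U_i=\varphi(v_i)\cup\{\sigma_i\}$, and choose a $2$-set $A_i\subset\varphi(v_i)$ that avoids $\sigma_j$, and hence $U_j$, for each neighbor $v_j$ of $v_i$ in $P$. Next choose $2$-sets $A_5\subseteq L(v_5)\setminus U_4$ and $A_6\subseteq L(v_6)\setminus(U_1\cup A_5)$.

Consecutive sets $A_i$ are disjoint. Moreover, each $L(v_i)$ contains two colors outside $A_{i-1}\cup A_i\cup A_{i+1}$, with indices modulo $6$. For $i\le4$ these are the colors of $U_i\setminus A_i$, and for $i\ge5$ they exist because $|L(v_i)|=8$. As even cycles are $(2:1)$-choosable, we can add one of these two colors to each $A_i$ and obtain a coloring of $C$.
\end{proof}

\begin{corollary}\label{path}
Let $P$ be a path on at most five vertices with lists of size at least $5$, and let $v$ be a vertex of $P$ with $|L(v)|\ge8$. If $P-v$ has a coloring, then so does $P$.
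\end{corollary}
\begin{proof}
Complete $P$ to a $6$-cycle by adding new vertices, each with a list of eight colors that occur in no other list. Apply Lemma~\ref{hexagon} with $S$ consisting of $v$ and one new vertex.
\end{proof}

\begin{lemma}\label{trees}
Let $H$ be a tree on the vertices $v,v_1,\ldots,v_4$ with lists of size at least $5$. Then $H$ has a coloring in each of the following situations.
\begin{itemize}
\item[(a)] $H$ is a star with center $v$, and $|L(v)|\ge8$.
\item[(b)] $H$ has the edges $vv_1$, $vv_2$, $vv_3$, $v_3v_4$, we have $|L(v_3)|\ge8$, and $H-v_3$ has a coloring.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The four sets $L(v)\setminus L(v_i)$ have size at least three and lie in an $8$-set, so two of them intersect. Hence some $3$-subset of $L(v)$ meets all four. Give it to $v$, and then color the leaves.

(b) Pick $\gamma_i\in L(v)\setminus L(v_i)$ for $i\in\{1,2\}$, and $\delta\in L(v_3)\setminus(L(v_4)\cup\{\gamma_1,\gamma_2\})$. Give $v$ a $3$-subset of $L(v)\setminus\{\delta\}$ containing $\gamma_1$ and $\gamma_2$, give $v_3$ a disjoint set containing $\delta$, and then color the leaves.
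\end{proof}

\section{Properties of a minimal counterexample}

As in~\cite{DH}, we allow a precolored clique. Consider triples $(G,L,Z)$ in which $G$ is a plane graph without $4$- or $5$-cycles, $Z$ is a possibly empty clique of $G$, the vertices of $Z$ have pairwise disjoint lists of size $3$, and all other vertices have lists of size $11$. Note that $|Z|\le3$. Such a triple is a \emph{counterexample} if $G$ has no coloring. In this section and the next, $(G,L,Z)$ is a counterexample with $|V(G)|$ minimum.

A \emph{$k$-vertex} is a vertex of degree $k$ that is not in $Z$. We call $3$-vertices and $4$-vertices \emph{small}, and all other vertices, including those of $Z$, \emph{big}.

\begin{lemma}\label{basic}
The set $V(G)\setminus Z$ is nonempty, and its vertices have degree at least $3$. The graph $G$ is $2$-connected, and each triangle bounds exactly one face.
\end{lemma}
\begin{proof}
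If $V(G)=Z$, then $L$ itself is a coloring. If $v\notin Z$ has degree at most two, then a coloring of $G-v$ extends to $v$. This proves the first sentence and shows that $|V(G)|\ge4$.

For the rest, it suffices to show that $G-K$ is connected for every clique $K$, including the empty one. Otherwise $G=G_1\cup G_2$ for proper induced subgraphs $G_1$ and $G_2$ with $V(G_1)\cap V(G_2)=K$ and $Z\subseteq V(G_1)$. By minimality, $G_1$ has a coloring. By minimality again, with $K$ as the precolored clique, it extends to $G_2$. This is a contradiction.
\end{proof}

Thus every face is bounded by a cycle, and is either a triangle or has length at least six. Faces of the second kind are \emph{large}. Since there are no $4$- or $5$-cycles, no edge lies in two triangles and every $6$-cycle is induced.

\begin{lemma}\label{red}
The following statements hold.
\begin{itemize}
\item[(a)] A $6$-cycle of small vertices contains at most one $3$-vertex.
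\item[(b)] Let $P$ be a path on at most five vertices, all small, such that no two edges of $P$ lie in a common triangle. Then $P$ contains at most two $3$-vertices.
\item[(c)] No $5$-vertex is adjacent to four pairwise nonadjacent $3$-vertices.
\item[(d)] Let a $5$-vertex $v$ be adjacent to three pairwise nonadjacent $3$-vertices $v_1$, $v_2$, $v_3$, where $vv_3$ lies in no triangle. Then $v_3$ is not adjacent to a $3$-vertex.
\end{itemize}
\end{lemma}
\begin{proof}
Let $H$ be an induced subgraph of $G-Z$, and let $\emptyset\ne S\subseteq V(H)$. By minimality, $G-S$ has a coloring. Remove from the list of each $x\in V(H)$ the colors used on its neighbors outside $H$. At least $11-3(\deg_G(x)-\deg_H(x))$ colors remain. With the remaining lists, $H-S$ has a coloring, but $H$ does not, since otherwise $G$ would have one. If one of the statements fails, we get a contradiction as follows.

(a) Let $H$ be the cycle, let $S$ consist of two of its $3$-vertices, and apply Lemma~\ref{hexagon}.

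(b) The path $P$ is induced, since a chord would create a $4$-cycle, a $5$-cycle, or a triangle containing two edges of $P$. Let $H$ be a subpath whose ends are $3$-vertices and which has a $3$-vertex $v$ in its interior. Apply Corollary~\ref{path}, taking $S=\{v\}$.

(c) Let $H$ be the star, let $S=V(H)$, and apply Lemma~\ref{trees}(a).

(d) Let $v_4$ be a $3$-vertex adjacent to $v_3$. It is not adjacent to $v$, as $vv_3$ lies in no triangle, nor to $v_1$ or $v_2$, as there is no $4$-cycle. Let $H$ be the tree induced by $v,v_1,\ldots,v_4$, let $S=\{v_3\}$, and apply Lemma~\ref{trees}(b).
\end{proof}

Part (b) applies to every path of at most five small vertices along the boundary of a large face. Indeed, if two consecutive edges of such a path lay in a triangle, then they would both be incident with the same two faces, and their common vertex would have degree two.

\section{Discharging}

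\subsection{Notation}

An edge is \emph{triangular} if it lies in a triangle. Let $t(v)$ be the number of triangles containing a vertex $v$, so that $v$ is incident with $\deg(v)-t(v)$ large faces.

A vertex $v$ of a large face $f$ is \emph{odd on $f$} if exactly one of the two boundary edges of $f$ at $v$ is triangular, and \emph{even on $f$} otherwise. (Odd vertices are called type-I incident in~\cite{DH}.) They are the places where the boundary switches between triangular and nontriangular edges. Therefore,
\begin{equation}\label{parity}
\text{the number of vertices that are odd on $f$ is even.}
\end{equation}
A vertex of degree at most five is odd on exactly two large faces if it is incident with both kinds of edges, and on none otherwise.

\subsection{Initial charge and discharging rules}

Give each vertex $v$ the charge $4\deg(v)-2t(v)-12$, and each large face $f$ the charge $2|f|-12$. Triangles get no charge. Each triangle contributes $-6=2\cdot3-12$ through its three vertices, so by Euler's formula the total charge is
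\begin{equation}\label{total}
\sum_{v\in V(G)}(4\deg(v)-12)+\sum_{f\in F(G)}(2|f|-12)=-24.
\end{equation}
We apply the following rules in order.

\begin{description}
\item[R1] Each $3$-vertex takes $1$ from every large face on which it is odd.
\item[R2] Each $4$-vertex sends $1$ to every large face on which it is odd. A $4$-vertex that lies in no triangle sends $1$ to each of its four faces.
\item[R3] Each large face whose charge is now negative takes $1$ from each of its big vertices.
\item[R4] A large face whose charge is still negative is called \emph{needy}. It takes another $1$ from each big vertex that is even on it. If four $3$-vertices are odd on it, then it also takes another $1$ from each big vertex that is odd on it.
\end{description}

For a large face $f$, let $a(f)$ be the number of $3$-vertices that are odd on $f$, let $b(f)$ be the number of big vertices of $f$, and let $c(f)$ be the number of $4$-vertices that send charge to $f$.

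\begin{lemma}\label{needy}
If $f$ is needy, then $|f|=6$, $c(f)=0$, no two big vertices are consecutive on $f$, and $(a(f),b(f))$ is $(2,1)$, $(3,2)$, or $(4,2)$.
\end{lemma}
\begin{proof}
Write $a$, $b$, $c$ for $a(f)$, $b(f)$, $c(f)$. Since $f$ is negative after R3,
\begin{equation}\label{neg}
a-b-c\ge2|f|-11.
\end{equation}

Suppose that $|f|\ge7$. Let $x_1,\ldots,x_n$ be the $3$-vertices of $f$ in cyclic order; we have $n\ge a\ge3$. Let $P_i$ be the boundary path from $x_i$ through $x_{i+1}$ to $x_{i+2}$, with indices modulo $n$, and let $b_i$ be the number of its big vertices. If $b_i=0$, then $P_i$ has at least five edges by Lemma~\ref{red}(b). If $b_i\ge1$, then it has at least three. In both cases $|E(P_i)|+2b_i\ge5$. Each edge and each big vertex of $f$ lies on exactly two of these paths, so $2|f|+4b\ge5n$. Hence $a-b\le\frac25|f|$, which contradicts (\ref{neg}) for $|f|\ge7$.

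Thus $|f|=6$ and $a>b+c$. Since $a+b+c\le6$, we have $b\le2$. If $b=0$, then $a=1$ and $c=0$ by Lemma~\ref{red}(a). But then exactly one vertex is odd on $f$, contrary to (\ref{parity}). If $b=1$, then Lemma~\ref{red}(b), applied to the other five vertices, gives $a=2$ and $c=0$. If $b=2$, then $a\in\{3,4\}$ and $c=0$, and Lemma~\ref{red}(b) shows that the four small vertices are not consecutive.
\end{proof}

\subsection{Final charges of vertices}

We write $\ch$ for the charge after all four rules have been applied.

\begin{lemma}\label{easy}
If $v$ is small, then $\ch(v)=0$. If $v$ is big, then $\ch(v)\ge2\deg(v)-12$.
\end{lemma}
\begin{proof}
A $3$-vertex with $t(v)=0$ or $1$ starts with $0$ or $-2$, and takes $0$ or $2$, respectively. A $4$-vertex with $t(v)=0$, $1$, or $2$ starts with $4$, $2$, or $0$, and sends exactly that amount. A big vertex starts with $2(\deg(v)-t(v))+2\deg(v)-12$, and loses at most $2$ to each of its $\deg(v)-t(v)$ large faces.
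\end{proof}

\begin{lemma}\label{five}
If $v$ is a $5$-vertex, then $\ch(v)\ge0$.
\end{lemma}
\begin{proof}
Suppose that $\ch(v)<0$. The initial charge of $v$ is $2(5-t(v))-2$. Hence every large face incident with $v$ takes $2$ from $v$, with at most one exception, which takes $1$. A face that takes $2$ is needy. We will use the following observation.
\begin{itemize}
\item[$(*)$] \emph{Let $vu$ be a nontriangular edge, incident with faces $g$ and $g'$. If $g$ is needy and $u$ is not a $3$-vertex, then $u$ is a $4$-vertex that sends charge to $g'$. In particular, $g'$ is not needy.}
\end{itemize}
Indeed, by Lemma~\ref{needy}, $u$ is not big and sends nothing to $g$. So $u$ is a $4$-vertex with $t(u)=1$. The edge $vu$ is then next to a triangular edge around $u$, so $u$ is odd on $g$ or $g'$, and it must be $g'$.

\smallskip
\textbf{Case $t(v)=0$.} Let $f$ be a face at $v$ such that the other four are needy. By Lemma~\ref{red}(c), $v$ has two neighbors that are not $3$-vertices. By $(*)$, they are the neighbors of $v$ along $f$, and both are $4$-vertices that send charge to $f$. The remaining $|f|-3\ge3$ vertices of $f$ are consecutive, so by Lemma~\ref{red}(b) they are not all $3$-vertices. Thus, after R2, the charge of $f$ is at least
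\[
(2|f|-12)-(|f|-4)+2=|f|-6\ge0.
\]
So $f$ takes nothing from $v$, a contradiction.

\smallskip
\textbf{Case $t(v)\ge1$.} Now $v$ is odd on two large faces, and one of them, say $f_1$, takes $2$ from $v$. By R4 we have $a(f_1)=4$. No three $3$-vertices are consecutive on $f_1$ by Lemma~\ref{red}(b). Hence its boundary is a cycle $vv_1x_1wx_2v_2$, where $v_1$, $x_1$, $x_2$, $v_2$ are $3$-vertices that are odd on $f_1$. By symmetry, assume that $vv_2$ is triangular. Then $vv_1$ and $v_2x_2$ are not.

Let $v_1,\ldots,v_5$ be the neighbors of $v$ in cyclic order, and let $f_i$ be the face whose boundary contains $v_ivv_{i+1}$, where $v_6=v_1$. Then $f_2$ is the triangle $vv_2v_3$, and $f_3$ and $f_5$ are large. The vertex $v_3$ is not a $3$-vertex, by Lemma~\ref{red}(b) applied to $x_2v_2v_3$. For $j\in\{4,5\}$, the vertices $v_j$, $v_2$, $v_1$ are pairwise nonadjacent, and $v_1$ is adjacent to the $3$-vertex $x_1$. So by Lemma~\ref{red}(d), neither $v_4$ nor $v_5$ is a $3$-vertex.

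Suppose that $f_3$ is needy, with boundary $vv_3y_1y_2y_3v_4$. By Lemma~\ref{needy}, $v_3$ and $v_4$ are not big, so they are $4$-vertices, and therefore $(a(f_3),b(f_3))=(2,1)$. Thus $y_1$, $y_2$, $y_3$ are small, and $y_1$ or $y_2$ is a $3$-vertex. We have $v_2\notin\{y_1,y_2\}$ because the boundary of $f_3$ is induced, and $x_2\notin\{v_3,y_1,y_2\}$ because $v_2x_2$ lies in no triangle or $4$-cycle. So $x_2v_2v_3y_1y_2$ is a path. No two of its edges lie in a common triangle, since $x_2v_2$ lies in none, $v_2v_3$ lies only in $vv_2v_3$, and $v_3y_2\notin E(G)$. This contradicts Lemma~\ref{red}(b).

Hence $f_3$ is not needy, and every other large face at $v$ takes $2$ from $v$. In particular, $f_5$ does. Since $v_5$ is a $4$-vertex by Lemma~\ref{needy}, we have $a(f_5)\le3$, so by R4 the vertex $v$ is even on $f_5$. As $vv_1$ is nontriangular, so is $vv_5$. But then $f_4$ and $f_5$ are both large, and thus both needy, contrary to $(*)$.
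\end{proof}

\subsection{Final charges of faces}

\begin{lemma}\label{faces}
Every large face $f$ satisfies $\ch(f)\ge0$.
\end{lemma}
\begin{proof}
We may assume that $f$ is needy. By Lemma~\ref{needy}, its charge after R3 is $b(f)-a(f)$. If $(a(f),b(f))=(4,2)$, then this is $-2$, and R4 brings in $2$. Otherwise it is $-1$, and $a(f)+b(f)$ is odd. No $4$-vertex is odd on $f$, since $c(f)=0$. So by (\ref{parity}), some big vertex is even on $f$, and R4 brings in at least $1$.
\end{proof}

\section{$(11:3)$-choosability of planar graphs}

\begin{proof}[Proof of Theorem~\ref{main}]
If the theorem fails, then there is a counterexample with $Z=\emptyset$, and hence there is a minimal counterexample $(G,L,Z)$. By Lemmas~\ref{easy}, \ref{five}, and~\ref{faces}, all large faces and all vertices outside $Z$ end with nonnegative charge. The rules preserve the total charge, so (\ref{total}) and Lemma~\ref{easy} give
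\[
-24\ge\sum_{z\in Z}(2\deg(z)-12).
\]
There are at most three terms, and each is at least $-8$ because $G$ is $2$-connected. So $Z$ is a triangle whose vertices all have degree two. As $G$ is connected, $V(G)=Z$, contrary to Lemma~\ref{basic}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CHKLS}
V.~Cohen-Addad, M.~Hebdige, D.~Kr\'al', Z.~Li, and E.~Salgado,
\emph{Steinberg's Conjecture is false},
J. Combin. Theory Ser. B 122 (2017), 452--456.

\bibitem{DH}
Z.~Dvo\v{r}\'ak and X.~Hu,
\emph{Planar graphs without cycles of length $4$ or $5$ are $(11:3)$-colorable},
arXiv:1802.04179 (2018).

\bibitem{ERT}
P.~Erd\H{o}s, A.~L. Rubin, and H.~Taylor,
\emph{Choosability in graphs},
Congr. Numer. 26 (1979), 125--157.

\bibitem{HX}
X.~Hu and R.~Xu,
\emph{The strong fractional choice number of triangle-free planar graphs},
arXiv:2602.13970 (2026).

\bibitem{XZ}
X.~Xu and X.~Zhu,
\emph{Planar graphs without cycles of length $4$ or $5$ are $(7m:2m)$-DP-colorable},
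arXiv:2511.12914 (2025).

\end{thebibliography}

\end{document}
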